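\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Langevin operators with Sobolev potentials]
{Essential m-dissipativity of Langevin operators with Sobolev potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

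\begin{abstract}
We determine the critical local integrability of the force for the essential
m-dissipativity of the Langevin (Kramers--Fokker--Planck) operator
$L=v\cdot\n_x-\n V\cdot\n_v+\Delta_v-v\cdot\n_v$ in $L^2$ of the Gibbs measure.
The critical exponent is $3$ in every dimension. If $\n V$ is locally square
integrable for the Gibbs measure, and is locally in $L^q$ with $q>3$ on the sets
where $V$ is bounded, then $L$ is essentially m-dissipative on $C_c^\infty$.
The potential may be discontinuous, may take the value $+\infty$, and is not
restricted at infinity. This extends the theorems of B.~Helffer and F.~Nier for
smooth potentials and of F.~Conrad and M.~Grothaus for locally Lipschitz ones.

For every $q<3$ we give an explicit potential in $W^{1,q}$ for which the
conclusion fails. In particular, Kato's theorem on locally square integrable
potentials has no analogue for $L$. The positive result rests on a bilinear
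estimate for averages along rays and on a gradient bound for non-resonant forces.
\end{abstract}

\maketitle \setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}\label{S:intro}

A classical system with potential energy $V$, placed in contact with a heat bath,
moves according to the Langevin equations
\[
   dx \ = \ v\,dt,\qquad dv \ = \ -\n V(x)\,dt-v\,dt+\sqrt2\,dB_t ,
\]
where the mass, the friction and the temperature have been set equal to $1$.
Mean values of observables evolve by the equation $\p_tu=Lu$, where
\begin{equation}\label{E:L}
   L \ = \ v\cdot\n_x-\n V\cdot\n_v+\Delta_v-v\cdot\n_v .
\end{equation}
The natural Hilbert space for this equation is $L^2$ of the Gibbs measure.

Formula \eqref{E:L} gives only a differential expression, which can be applied
to smooth functions with compact support. It determines the evolution if the
closure of the resulting operator generates a semigroup. In that case $L$ is
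called \emph{essentially m-dissipative}. This property plays the part which
essential self-adjointness plays in quantum mechanics. It allows estimates proved
for test functions to be applied to solutions, and for this reason it is a
standing hypothesis in the Hilbert space theory of convergence to equilibrium
\cite{GS,CGP}.

For a Schr\"odinger operator $-\Delta+V$ with $V\ge0$, the theorem of T.~Kato
\cite{Kato} says that essential self-adjointness holds as soon as the operator is
defined on test functions, that is, for $V\in L^2_{\loc}$. For the overdamped
operator $\Delta-\n V\cdot\n$ the minimal assumption is not enough, and the
critical exponent of integrability of $\n V$ is $4$ \cite{LS,Eb}. Much less has
been known about $L$. It is defined on test functions when $\n V$ is locally
square integrable, while its essential m-dissipativity in $L^2$ was proved for
locally bounded $\n V$. To our knowledge it has been open whether the minimal
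assumption suffices and, if it does not, which exponent takes its place.

In this paper we show that it does not suffice, and that the critical exponent is
$3$, whatever the dimension $d$. Only the endpoint itself is left undecided. Note
that the exponent which is critical for the scaling of $L$ is $3d$, so for $d>1$
the force cannot be treated as a perturbation.

Let us explain where the number $3$ comes from. During a time $N^{-2}$ the noise
spreads the velocity over a distance $N^{-1}$. So one expects bounded solutions
to have velocity gradient of order $N$ if the force $F$ is of order $N$.
Discarding the part of $F$ which exceeds $N$ then produces an error
$N\|F\one_{|F|>N}\|_2$, and this leads to the exponent $4$. But the force does not
depend on the velocity, and most particles cross its oscillations too quickly to
feel them. It is enough to discard the force for the resonant velocities, which
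form a proportion $N^{-1}$ of all. The error becomes
$N^{1/2}\|F\one_{|F|>N}\|_2$, and the exponent becomes $3$. The main difficulty is
that parts of $F$ with different sizes and frequencies interact: a strong force
bends the trajectories along which a weak one has to be averaged.

The paper is self-contained, apart from basic facts about semigroups and about
stochastic differential equations with smooth coefficients. A standard computation
and some comments on the origin of the methods are placed in appendices.

\section{Main results}\label{S:main}

\subsection{The setting}\label{SS:setting}
Let $d\ge1$, let $\gamma$ be the standard Gaussian measure on $\RR^d$, and let
$V:\RR^d\to(-\infty,+\infty]$ be measurable and finite on a set of positive
measure. Put
\[
   \sigma=e^{-V/2},\qquad d\mu=\sigma(x)^2\,dx\,d\gamma(v).
\]
The measure $\mu$ may be infinite. All functions are real, and $(\cdot,\cdot)$
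denotes the scalar product of $L^2(\mu)$. We always make the following assumption.

\subsection*{Assumption A} $\sigma\in W^{1,2}_{\loc}(\RR^d)$.

\smallskip
On the set $\{\sigma>0\}$ we define $\n V=-2\n\sigma/\sigma$. Thus Assumption~A
says that $\n V$ is locally square integrable with respect to $e^{-V}dx$, which is
what is needed for $L$ to map $C_c^\infty(\RR^{2d})$ into $L^2(\mu)$. From now on
$L$ denotes the operator \eqref{E:L} with this domain. Integration by parts gives
\begin{equation}\label{E:diss}
   (L\phi,\phi) \ = \ -\|\n_v\phi\|_{L^2(\mu)}^2,\qquad \phi\in C_c^\infty(\RR^{2d}).
\end{equation}
So $L$ is dissipative. By the Lumer--Phillips theorem, it is essentially
m-dissipative if and only if the range of $1-L$ is dense in $L^2(\mu)$.

\subsection*{Assumption B} There exists $q>3$ such that
\[
   \int_{\{|x|\le R,\ |V(x)|\le R\}}|\n V|^q\,dx \ < \ \infty
   \qquad\text{for every } R>0 .
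\]

Our main result is the following.

\begin{Thm}\label{T:main}
Under Assumptions A and B the operator $L$ is essentially m-dissipative on
$C_c^\infty(\RR^{2d})$.
\end{Thm}

The proof is given in Sect.~\ref{S:proof}. The next theorem, proved in
Sect.~\ref{SS:counter}, shows that the number $3$ cannot be lowered.

\begin{Thm}\label{T:counter}
Let $1/2<\beta<2/3$. Suppose that $V$ satisfies Assumption~A and that
$V(x)=-|x_1|^\beta$ near the origin. Then $L$ is not essentially m-dissipative.
\end{Thm}

The function $|x_1|^\beta$ belongs to $W^{1,q}_{\loc}$ for $q<1/(1-\beta)$.
Multiplying it by a cut-off function, we obtain

\begin{Cor}\label{C:sharp}
Let $d\ge1$. If $q>3$, then $L$ is essentially m-dissipative for every locally
bounded $V\in W^{1,q}_{\loc}(\RR^d)$. If $2\le q<3$, then there is a continuous
compactly supported $V\in W^{1,q}(\RR^d)$ for which it is not.
\end{Cor}

\begin{rem}
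We do not know whether Theorem~\ref{T:main} holds with $q=3$.
\end{rem}

For potentials with repulsive singularities one can use a smaller domain.

\begin{Cor}\label{C:singular}
Let $V:\RR^d\to(-\infty,+\infty]$ be continuous and $\Omega=\{V<\infty\}$.
Assume that $V\in W^{1,q}_{\loc}(\Omega)$ for some $q>3$, and that
$|\n V|^2e^{-V}$ is integrable over bounded subsets of $\Omega$. Then $L$ is
essentially m-dissipative on $C_c^\infty(\Omega\times\RR^d)$.
\end{Cor}

\subsection{Most recent history}\label{SS:hist}
For smooth $V$, essential m-dissipativity is due to B.~Helffer and F.~Nier
\cite[Prop.~5.5]{HN}. F.~Conrad and M.~Grothaus \cite[Cor.~2.3]{CG} proved it for
locally Lipschitz potentials which are bounded below. M.~Grothaus and
A.~Nonnenmacher \cite{GN} allowed more general kinetic energies and locally
Lipschitz $V$. For singular potentials they obtained essential m-dissipativity in
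$L^1(\mu)$, which is a weaker property. Variable noise and magnetic fields are
treated in \cite{BG,HK}, again with locally bounded forces.

Recently Z.-Q.~Chen, M.~Grothaus and O.~Pfohl \cite{CGP} proved exponential
convergence to equilibrium for a class of singular Hamiltonian diffusions. They
take essential m-dissipativity in $L^2$ as a hypothesis, called (eL), and their
explicit criterion for it requires the potential in the position variable to be
finite everywhere. For the classical Langevin dynamics,
Corollary~\ref{C:singular} shows that (eL) follows from their other assumptions.

\section{Some examples}\label{S:examples}

\subsection{Example: cusps and discontinuities}
For $V=\pm|x_1|^\beta$ with $\beta>2/3$, Theorem~\ref{T:main} applies. So $2/3$ is
the threshold for the cusps of Theorem~\ref{T:counter}. If $d\ge4$ and
$0<\alpha<d/3-1$, it also applies to the discontinuous potential
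$V=\sin(|x|^{-\alpha})$. In both cases we may add any smooth function, however
fast it tends to $-\infty$ at infinity.

\subsection{Example: interacting particles}
Let $V=\sum_{i<j}U(x_i-x_j)$, where $U$ is bounded below and satisfies the
hypotheses of Corollary~\ref{C:singular}. Then $V$ satisfies them too, since
\[
   |\n V|^2e^{-V}\ \le\ C\sum_{i<j}\big(|\n U|^2e^{-U}\big)(x_i-x_j).
\]
This covers the Lennard-Jones and repulsive Coulomb interactions and their bounded
continuous $W^{1,q}_{\loc}$ perturbations, $q>3$, for any number of particles.

\subsection{Example: an operator which is not essentially m-dissipative}
\label{SS:counter}
Here we prove Theorem~\ref{T:counter}. A particle at rest on top of the cusp can
leave it to the right or to the left, and the noise is too weak to turn it back.
We construct an approximation to the difference of the two occupation densities.

Suppose that $L$ is essentially m-dissipative, and let $J$ be the reflection
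$v\mapsto-v$. Then $JLJ\subset L^*$. Both $L^*$ and the closure of $JLJ$ are
m-dissipative, so they coincide. By \eqref{E:diss}, every $u\in\Dom(L^*)$ then
satisfies $\n_vu\in L^2(\mu)$. Hence it is enough to find $u\in\Dom(L^*)$,
supported near the origin, with $\n_vu\notin L^2$. We may assume that $d=1$, since
in general we can multiply by a test function of the remaining variables.

For $x\ne0$ near the origin put $\mathcal T=v\p_x-V'(x)\p_v-\p_v^2$. Let
\[
   \kappa=\frac{\beta}{2-\beta}<\frac12,\qquad \nu=\frac12+\kappa<1,
   \qquad s=\frac12-\kappa>0 .
\]
For a suitable $c>0$, the function $\xi(t)=ct^{1+\kappa}$ solves
$\ddot\xi=\beta\xi^{\beta-1}$. We have $\dot\xi=c_1t^\kappa$ with $c_1=c(1+\kappa)$.
In the half-plane $x>0$ we use the coordinates $(t,z)$ given by
\[
   x=\xi(t),\qquad v=\dot\xi(t)+\sqrt t\,z,\qquad dx\,dv=c_1t^\nu\,dt\,dz .
\]
Then $\p_v=t^{-1/2}\p_z$ and
$v\p_x=(1+c_1^{-1}t^sz)\big(\p_t-\ddot\xi\,t^{-1/2}\p_z-\frac z{2t}\p_z\big)$.
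Since $t\ddot\xi/\dot\xi=\kappa$, we get
\begin{equation}\label{E:T}
   t\,\mathcal T \ = \ t\p_t+\nu+\mathcal H
     +c_1^{-1}t^sz\Big(t\p_t-\frac z2\p_z\Big),
   \qquad \mathcal H=-\p_z(\p_z+\nu z).
\end{equation}
Let $g_0=e^{-\nu z^2/2}$, and let $\mathcal P$ be the space of products of $g_0$
with polynomials. The functions $\p_z^ng_0$ form a basis of $\mathcal P$, and
$\mathcal H\p_z^ng_0=n\nu\,\p_z^ng_0$. So we can define $g_j\in\mathcal P$
successively by
\[
   (js+\mathcal H)g_j \ = \
   -c_1^{-1}z\Big((j-1)s-\nu-\frac z2\p_z\Big)g_{j-1},\qquad j\ge1 .
\]
Fix $n$ with $ns\ge1$, and put $g=\sum_{j<n}t^{js-\nu}g_j(z)$. By \eqref{E:T},
$\mathcal Tg=t^{ns-1-\nu}\tilde g(z)$ with $\tilde g\in\mathcal P$. Because
$\nu<1$, both $g$ and $\mathcal Tg$ are square integrable over $\{0<x<1\}$. On the
other hand, $\int|\p_vg|^2dx\,dv$ diverges at the origin like $\int t^{-1-\nu}dt$.
Finally, for every continuous compactly supported $\Phi$,
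\begin{equation}\label{E:flux}
   \lim_{x\to0+}\int v\,g(x,v)\,\Phi(x,v)\,dv \ = \ c_1\Phi(0,0)\int g_0\,dz .
\end{equation}

The function $g$ vanishes to infinite order at the points $(0,v)$, $v\ne0$. So all
these properties persist when we multiply $g$ by a cut-off function with small
support which equals $1$ near the origin. Having done so, extend $g$ to $x<0$ by
$g(x,v)=-g(-x,-v)$. The operator $\mathcal T$ is invariant under this reflection,
and the limit \eqref{E:flux} is the same from the left.

Let $E=v^2/2+V(x)$ and $u=e^{E/2}g$. For $\phi\in C_c^\infty$ put
$\Phi=e^{-E/2}\phi$. Near the origin and for $x\ne0$,
\[
   e^{-E/2}L\phi \ = \ (v\p_x-V'\p_v+\p_v^2-v^2/4+1/2)\Phi .
\]
Integrate by parts over $\{|x|>\varepsilon\}$ and let $\varepsilon\to0$. The two
boundary terms cancel in the limit by \eqref{E:flux}, and we obtain
\[
   (u,L\phi) \ = \ -(2\pi)^{-1/2}\int_{x\ne0}
      \big(\mathcal Tg+(v^2/4-1/2)g\big)\,\Phi\,dx\,dv .
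\]
The right hand side is bounded by $C\|\phi\|_{L^2(\mu)}$. Thus $u\in\Dom(L^*)$,
while $\p_vu\notin L^2$. \hfill$\square$

\section{Averages along rays}\label{S:rays}

\subsection{Notation}
In Sects.~\ref{S:rays} and \ref{S:periodic}, $\TT=\RR^d/\ell\,\mathbb Z^d$ is a
fixed torus, and functions on $\TT$ are identified with periodic functions. We
write $\|\cdot\|$ for the norm of $L^2(\TT\times\RR^d,dx\,d\gamma)$. A
\emph{dyadic} number is an integer power of $2$. The space $C_b^\infty$ consists
of smooth functions which are bounded together with all their derivatives.

For $\eta\in C_c^\infty(\RR^d)$ put $\eta_k(x)=k^d\eta(kx)$. Fix
$\varphi\in C_c^\infty(\RR^d)$ with $\varphi\ge0$ and $\int\varphi=1$. Let
$\dot\varphi=\varphi-\varphi_{1/2}$, so that
$\dot\varphi_k=\varphi_k-\varphi_{k/2}$ and $\int\dot\varphi=0$. For
$\omega\in C_c^\infty(\RR)$ and $\tau>0$ define
\[
   X^\omega_\tau g(x,v) \ = \ \int\omega(s)\,g(x+s\tau v)\,ds .
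\]
Constants in this section depend only on $d$ and on the test functions involved.

\begin{Lem}\label{L:linear}
Let $\int\eta=0$, and let $Q\subset\RR^d$ be a cube of side $h$. For
$g\in L^2(\RR^d)$, or $g\in L^2(\TT)$,
\[
   \int_Q\int|X^\omega_\tau(g*\eta_k)|^2\,dx\,dv
   \ \le\ C\,h^{d-1}(k\tau)^{-1}\|g\|_2^2 .
\]
The same holds with $g-g*\varphi_k$ in place of $g*\eta_k$.
\end{Lem}

\begin{proof}
For fixed $v$ we have a Fourier multiplier in $x$. Apply Plancherel's theorem and
the bounds
\[
   \int_Q|\hat\omega(\tau v\cdot\xi)|^2dv\le \frac{Ch^{d-1}}{\tau|\xi|},\qquad
   |\hat\eta(\xi/k)|^2+|1-\hat\varphi(\xi/k)|^2\le \frac{C|\xi|}k . \qedhere
\]
\end{proof}

Summing over unit cubes, we get
\begin{equation}\label{E:linear}
   \|X^\omega_\tau(g*\eta_k)\| \ \le\ C(k\tau)^{-1/2}\|g\|_2 .
\end{equation}
The next lemma says that this gain survives multiplication by a longer average of
an arbitrary function.

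\begin{Lem}\label{L:bilinear}
Let $\int\eta=0$, and let $k,\tau,\tau'$ be dyadic, with $\tau'\ge\tau$. For
$g\in L^2(\TT)$ and $b\in L^\infty(\TT)$,
\[
   \big\|X^{\omega'}_{\tau'}g\cdot X^\omega_\tau(b*\eta_k)\big\|
   \ \le\ C\,(k\tau)^{-1/2}\log(2+k\tau)\,\|g\|_2\|b\|_\infty .
\]
\end{Lem}

If $k\tau\le1$, this estimate and \eqref{E:linear} are obvious, even when
$\int\eta\ne0$.

\begin{proof}
Let $k\tau>1$ and $Y=X^\omega_\tau(b*\eta_k)$. Put $k_0=1/\tau'$ and
$k_1=k\tau/\tau'\le k$, and write
\[
   g \ = \ g*\varphi_{k_0}+\sum_{k_0<k'\le k_1}g*\dot\varphi_{k'}
        +(g-g*\varphi_{k_1}),
\]
where $k'$ is dyadic. The last term is handled by Lemma~\ref{L:linear} and the
bound $|Y|\le C\|b\|_\infty$. Consider one of the other $O(\log(2+k\tau))$ terms.
Let $k'\in[k_0,k_1]$ be its frequency, let $U$ be its image under
$X^{\omega'}_{\tau'}$, and put $h=1/(k'\tau')\le1$. It suffices to prove that, for
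every unit cube $Q$,
\begin{equation}\label{E:block}
   \int_Q\int_\TT|U|^2|Y|^2\,dx\,dv \ \le\ C(k\tau)^{-1}\|g\|_2^2\|b\|_\infty^2 .
\end{equation}

Divide $Q$ into cubes $Q'$ of side $h$. If $v_0$ is the center of $Q'$, consider
the convex symmetric set
\[
   T=\{s\tau v_0+y/k':\ |s|\le1,\ y\in[-1,1]^d\},
\]
and let $S_{Q'}(x_0)$ be the supremum of $|U|^2$ over $(x_0+T)\times Q'$.

Call a function \emph{admissible} if it has the form
$X^{\omega''}_{\tau'}(g*\eta''_{k'})$, where $\int\eta''=0$ unless $h=1$. The
integral of its square over $\TT\times Q$ is at most $Ch\|g\|_2^2$, by
Lemma~\ref{L:linear} if $h<1$ and trivially if $h=1$. The function $U$ is
admissible, and the operators $\p_{x_i}/k'$, $h\p_{v_i}$ and $\tau'v\cdot\n_x$
preserve admissibility. Apply the Sobolev embedding theorem to
\[
   (s,y,u)\ \mapsto\ U(x_0+s\tau v_0+y/k',\,v_0+hu)
\]
on $[-1,1]^{1+d}\times[-\frac12,\frac12]^d$. Here $\p_s$ acts as
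$(\tau/\tau')(\tau'v\cdot\n_x-u\cdot\n_x/k')$. So all the derivatives which occur
are combinations, with bounded coefficients, of a fixed finite set of admissible
functions. Integrating in $x_0$ and summing over $Q'$, we get
\begin{equation}\label{E:sup}
   \sum_{Q'}\int_\TT S_{Q'}(x_0)\,dx_0 \ \le\ Ch^{1-d}\|g\|_2^2 .
\end{equation}

Since $\tau h\le1/k'$ and $1/k\le1/k'$, the values of $Y$ on $(x_0+T)\times Q'$
depend only on the restriction of $b$ to $x_0+CT$. Applying Lemma~\ref{L:linear}
in $\RR^d$ to this restriction, we obtain
\[
   \frac1{|T|}\int_{Q'}\int_{x_0+T}|Y|^2\,dx\,dv
   \ \le\ Ch^{d-1}(k\tau)^{-1}\|b\|_\infty^2 .
\]
Multiply by $S_{Q'}(x_0)$, integrate over $x_0\in\TT$ and sum over $Q'$. Together
with \eqref{E:sup}, this gives \eqref{E:block}.
\end{proof}

\section{A gradient estimate for non-resonant forces}\label{S:gradient}

Put $L_0=v\cdot\n_x+\Delta_v$. In this section $\n$ is the gradient in all the
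variables $(x,v)$, and constants depend only on $d$. We start from a known type of
estimate for small Lipschitz perturbations of $L_0$. Its proof is given in
Appendix~\ref{S:bernstein}.

\begin{Lem}\label{L:bernstein}
There exists $\theta_*>0$ with the following property. Let
\[
   \cL=(v+\alpha)\cdot\n_x+e\cdot\n_v+a:\n_v^2,
\]
where $\alpha,e,a\in C_b^\infty(\RR^{2d})$, the matrix $a$ is symmetric, and
$|a-I|+|\n a|+|\n\alpha|+|\n e|\le\theta_*$. If $\phi$ and $(1-\cL)\phi$ belong to
$C_b^\infty$, then $\|\n_v\phi\|_\infty\le C\|(1-\cL)\phi\|_\infty$.
\end{Lem}

We extend this to sums of large forces which oscillate along rays. Let $m\ge1$ and
$\delta>0$. Suppose that we are given numbers $\kappa_n>0$ and
$0<\tau_1\le\dots\le\tau_m\le1$ such that $w_n:=(\kappa_n\tau_n)^{-1}\ge1$, and
functions $\psi_n,b_n\in C_b^\infty(\RR^{2d};\RR^d)$, $n=1,\dots,m$. Put
\[
   S_n=\supp\psi_n\cup\supp b_n,\qquad
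   h_n=|\psi_n|+w_n|\n_v\psi_n|+w_n^2|\n_v^2\psi_n| .
\]

\begin{Prop}\label{P:gradient}
Assume that the following conditions are satisfied.
\begin{enumerate}
\item[(i)] For some $m_0$ we have $b_n=v\cdot\n_x\psi_n$ if $n\le m_0$, and
$\psi_n=0$, $\tau_n=1$ if $n>m_0$.
\item[(ii)] For $i+j\le3$,
\[
   |\n_x^i\n_v^j\psi_n|\le\delta\kappa_n^{i-1}w_n^{-j},\qquad
   |\n_x^i\n_v^jb_n|\le\delta\kappa_n^{i}w_n^{1-j}.
\]
\item[(iii)] On $S_n$ we have $h_l\le\delta/\kappa_n$ for $l\le n$, and
$|b_l|\le\delta w_n$ for $l\ge n$.
\end{enumerate}
If $m\delta\le c$, where $c=c(d)>0$ is small, then the conclusion of
Lemma~\ref{L:bernstein} holds for $\cL=L_0+\sum_nb_n\cdot\n_v$.
\end{Prop}

\begin{proof}
We remove the forces $b_1,\dots,b_{m_0}$ one at a time, starting from the shortest
time scale. Put $B_n=\sum_{l\ge n}b_l$ and $H_n=\sum_{l\le n}h_l$. Let
$\Theta_n(x,v)=(x,v-\psi_n(x,v))$. By (ii) this is a diffeomorphism whose
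differential is $I+O(\delta)$. Define operators
\[
   \cL^{(n)}=(v+\alpha_n)\cdot\n_x+(B_{n+1}+e_n)\cdot\n_v+a_n:\n_v^2
\]
by $\cL^{(0)}=\cL$ and
$\cL^{(n-1)}(\phi\circ\Theta_n)=(\cL^{(n)}\phi)\circ\Theta_n$.

Fix $n\le m_0$. Omit the index $n$ from $\psi,\Theta,\kappa,\tau,w$, and the index
$n-1$ from $\alpha,e,a$. By the chain rule and (i),
\begin{align}
   \alpha_n\circ\Theta&=\alpha+\psi,\qquad
   a_n\circ\Theta=(I-\n_v\psi)\,a\,(I-\n_v\psi)^{\mathsf T},\notag\\
   e_n\circ\Theta&=e-(\alpha\cdot\n_x\psi+e\cdot\n_v\psi)-B_n\cdot\n_v\psi
     \label{E:en}\\
     &\qquad-a:\n_v^2\psi+(B_{n+1}-B_{n+1}\circ\Theta).\notag
\end{align}
In particular, $\alpha_n,e_n,a_n\in C_b^\infty$. Let $\theta_n$ be the supremum of
$|a_n-I|+|\n a_n|+|\n\alpha_n|+|\n e_n|$, and let $\Lambda_n$ be the least
constant such that $|\alpha_n|+|e_n|\le\Lambda_nH_n$. Then $\theta_0=\Lambda_0=0$.
We estimate these numbers by induction, assuming $\theta_{n-1}\le1$.

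From (ii), and from $\tau\le\tau_l\le1$ for $l\ge n$, we have
\begin{gather*}
   |\n\psi|+|\n\n_v^2\psi|\le C\delta,\quad |\n_v\psi|\le\delta\tau,\quad
   |\n^2\psi|\le C\delta\kappa,\quad |\n\n_v\psi|\le C\delta/w,\\
   |\n b_l|\le C\delta/\tau,\quad |\n_vb_l|\le\delta,\quad
   |\n\n_vb_l|\le C\delta\kappa_l\qquad(l\ge n).
\end{gather*}
Also, each $h_l$ is $3\delta$-Lipschitz in $v$. Hence
\begin{equation}\label{E:transfer}
   h_n\le2h_n\circ\Theta,\qquad H_{n-1}\le H_{n-1}\circ\Theta+3m\delta\,h_n .
\end{equation}
By (iii), on $S_n$,
\begin{equation}\label{E:onS}
   |B_n|\le m\delta w,\qquad |\alpha|+|e|\le\Lambda_{n-1}m\delta/\kappa .
\end{equation}

\emph{Size of the coefficients.} Each of the last three terms in \eqref{E:en} is
bounded by $Ch_n$. So
\[
   (|\alpha_n|+|e_n|)\circ\Theta\le(1+C\delta)\Lambda_{n-1}H_{n-1}+Ch_n,
\]
and \eqref{E:transfer} gives
\begin{equation}\label{E:Lambda}
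   \Lambda_n\le\max\big\{(1+C\delta)\Lambda_{n-1},\ C(1+m\delta\Lambda_{n-1})\big\}.
\end{equation}

\emph{Gradients of the coefficients.} The bounds above and \eqref{E:onS} yield
\begin{align*}
   |\n(\alpha\cdot\n_x\psi+e\cdot\n_v\psi)|&\le C\delta+C\Lambda_{n-1}m\delta^2,\\
   |\n(B_n\cdot\n_v\psi)|&\le Cm\delta^2,\qquad |\n(a:\n_v^2\psi)|\le C\delta .
\end{align*}
For $l>n$,
\[
   |\n(b_l-b_l\circ\Theta)|\le|\n b_l-(\n b_l)\circ\Theta|+C\delta^2 .
\]
The first term on the right is at most $C\delta\kappa_l|\psi|$, and it vanishes at
a point $z$ unless $z$ or $\Theta z$ lies in $S_l$. In that case
$|\psi(z)|\le2\delta/\kappa_l$, by (iii) and \eqref{E:transfer}. So the last term
of \eqref{E:en} has gradient $O(m\delta^2)$. The functions
$\alpha_n\circ\Theta-\alpha$ and $a_n\circ\Theta-a$ have gradient $O(\delta)$, and
the second of them is itself $O(\delta)$. Therefore
\begin{equation}\label{E:theta}
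   \theta_n\le(1+C\delta)\theta_{n-1}+C\delta(1+m\delta\Lambda_{n-1}).
\end{equation}

If $m\delta$ is small, \eqref{E:Lambda} and \eqref{E:theta} imply $\Lambda_n\le C$
and $\theta_n\le Cm\delta$ for all $n\le m_0$. The remaining forces have
$\tau_l=1$, so $|\n B_{m_0+1}|\le Cm\delta$. Thus Lemma~\ref{L:bernstein} applies
to $\cL^{(m_0)}$. The map $\Theta_{m_0}\circ\dots\circ\Theta_1$ preserves $x$, and
its derivative in $v$ is bounded by $(1+\delta)^m\le C$. This carries the estimate
back to $\cL$.
\end{proof}

\section{The case of a periodic force}\label{S:periodic}

For a vector field $F$ on $\TT$ put $L_F=L_0+(F(x)-v)\cdot\n_v$.

\begin{Prop}\label{P:periodic}
Let $q>3$, $F\in L^q(\TT;\RR^d)$ and $f\in C_b^\infty(\TT\times\RR^d)$. Then there
is a sequence $\phi_N\in C_b^\infty(\TT\times\RR^d)$ such that
\[
   \limsup\|\phi_N\|_\infty\le\|f\|_\infty,\qquad \|(1-L_F)\phi_N-f\|\to0 .
\]
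\end{Prop}

The rest of this section is devoted to the proof. The parameter $N$ is a large
dyadic number, and constants do not depend on it. Fix $0<\varepsilon<(q-3)/(q-2)$
and put
\[
   \delta=N^{-\varepsilon},\qquad K=N^{420},\qquad \tau_*=K^{-2}.
\]
Then $\delta^{2-q}N^{3-q}$ is a negative power of $N$.

\subsection{Decomposition of the force}\label{SS:decomp}
Let $F'$ and $F''$ be mollifications of $F\one_{|F|\le\delta N}$ and
$F\one_{\delta N<|F|\le N^2}$. If the mollifier is fine enough, then
\begin{equation}\label{E:split}
\begin{gathered}
   |F'|\le\delta N,\qquad |F''|\le N^2,\qquad \|F''\|_q\le C,\\
   \|F''\|_2^2\le C(\delta N)^{2-q},\qquad \|F-F'-F''\|_2\le CN^{2-q}.
\end{gathered}
\end{equation}
We split $F''$ into frequencies:
\[
   F''=\sum_{1\le k\le K}F_k+H,\qquad H=F''-F''*\varphi_K .
\]
Here $k$ is dyadic, $F_1=F''*\varphi$, and $F_k=F''*\dot\varphi_k$ for $k\ge2$.

Next we split each $F_k$ into time scales. Let $T_k=\min(N^{-2},N/k)$, and let
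$\cI$ be the set of dyadic pairs $(k,\tau)$ with $1\le k\le K$ and
$\tau_*\le\tau\le T_k$. Then $|\cI|\le C\log^2N$. Fix $\omega_0\in C_c^\infty(\RR)$
with integral $1$, and write $X_\tau=X_\tau^{\omega_0}$. Define
$\omega_1\in C_c^\infty(\RR)$ by $\omega_1'(s)=\omega_0(s)-2\omega_0(2s)$, and put
$\Psi_{k,\tau}=\tau X_\tau^{\omega_1}F_k$. Then
$v\cdot\n_x\Psi_{k,\tau}=X_{\tau/2}F_k-X_\tau F_k$, so that
\begin{equation}\label{E:telescope}
   X_{\tau_*}F_k \ = \ \sum_{\tau_*<\tau\le T_k}v\cdot\n_x\Psi_{k,\tau}+X_{T_k}F_k .
\end{equation}

\subsection{The modified force}\label{SS:modified}
Let $\cK(s,y)=(1+s^2+|y|^2)^{-d-2}$ on $\RR\times\RR^d$. For $(k,\tau)\in\cI$ put
\[
   A_{k,\tau}[g]=\iint\cK(s,y)\,|g(x+s\tau v+y/k)|\,ds\,dy,\qquad
   \cA_{k,\tau}[g]=\sum A_{k',\tau'}[g],
\]
where the sum is over those $(k',\tau')\in\cI$ for which $\tau'\ge\tau$ and
$k'\tau'\le k\tau$. When $g=F''$ we omit it from the notation. Fix
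$\vartheta\in C_c^\infty(-1,1)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on
$[-\frac12,\frac12]$. Define
\[
   M_{k,\tau}=\frac{\delta N^2}{k\tau}\ \ge\ \delta N,\qquad
   \chi_{k,\tau}=\vartheta\big(\cA_{k,\tau}/M_{k,\tau}\big).
\]
The modified force is
\begin{equation}\label{E:B}
   B \ = \ \sum_{(k,\tau)\in\cI,\ \tau>\tau_*}v\cdot\n_x(\chi_{k,\tau}\Psi_{k,\tau})
     \ + \sum_{k\le N^3}\chi_{k,T_k}X_{T_k}F_k .
\end{equation}

To record the smoothness of its terms, we write $u=O_{k,\tau}(A)$ if
\[
   |\n_x^i\n_v^j(v\cdot\n_x)^pu|\le C_{ij}\,k^i(k\tau)^j\tau^{-p}A
   \qquad\text{for } i,j\ge0,\ p=0,1 .
\]
Consider an integral $\iint\cK'(s,y)g(x+s\tau v+y/k)\,ds\,dy$. The operators
$k^{-1}\p_{x_i}$, $(k\tau)^{-1}\p_{v_i}$ and $\tau v\cdot\n_x$ act on it by applying
$-\p_{y_i}$, $-s\p_{y_i}$ and $-\p_s$ to the kernel. If we start from $\cK$ or from
a test function, every kernel obtained in this way is bounded by $C\cK$. Hence
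$X_\tau^\omega F_k$ and $A_{k,\tau}$ are $O_{k,\tau}(A_{k,\tau})$. The terms of
$\cA_{k,\tau}$ have $k'\le k$, $k'\tau'\le k\tau$ and $\tau'\ge\tau$, so
$\cA_{k,\tau}=O_{k,\tau}(\cA_{k,\tau})$. With $Z_{k,\tau}=\{\cA_{k,\tau}\le M_{k,\tau}\}$,
it follows that
\begin{equation}\label{E:type}
   \chi_{k,\tau}=O_{k,\tau}(\one_{Z_{k,\tau}}),\qquad
   \chi_{k,\tau}X^\omega_\tau F_k=O_{k,\tau}(A_{k,\tau}\one_{Z_{k,\tau}}).
\end{equation}
In particular, $B\in C_b^\infty$ and $|B|\le CN^2\log^2N$.

\begin{Lem}\label{L:cost}
$N\|F''-H-B\|\to0$ as $N\to\infty$.
\end{Lem}

\begin{proof}
Since there are only $O(\log^2N)$ terms, it is enough to bound each of them, after
multiplication by $N$, by a fixed negative power of $N$. First,
\[
   |F_k-X_{\tau_*}F_k|\le C\tau_*KN^2|v|,
\]
which is negligible. Now compare \eqref{E:telescope} with \eqref{E:B}. If $k>N^3$,
then $kT_k=N$, and by \eqref{E:linear} and \eqref{E:split},
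\[
   N^2\|X_{T_k}F_k\|^2\le C\delta^{2-q}N^{3-q}.
\]
The other terms are $v\cdot\n_x((1-\chi_{k,\tau})\Psi_{k,\tau})$ and
$(1-\chi_{k,T_k})X_{T_k}F_k$. Fix $(k,\tau)$, and let $M=M_{k,\tau}$ and
$D=\{\cA_{k,\tau}\ge M/2\}$. By \eqref{E:type}, the corresponding terms are bounded
by sums of at most two expressions $C\one_D|X_\tau^\omega F_k|$.

Let $M'=M/(4|\cI|\iint\cK)$. Write $F''=g+b$ with $g=F''\one_{|F''|>M'}$. Then
\[
   \|b\|_\infty\le M',\qquad \|g\|_2^2\le C(M')^{2-q},\qquad
   \cA_{k,\tau}[b]\le M/4 .
\]
Hence $\one_D\le4\cA_{k,\tau}[g]/M$. Accordingly $F_k=g*\eta_k+b*\eta_k$, where
$\eta=\dot\varphi$, except that $\eta=\varphi$ for $k=1$, when $k\tau\le1$. We
estimate the first part by \eqref{E:linear}.

For the second part, note that
\[
   \cK(s,y)\le C(1+|y|^2)^{-d-1}\sum_{j\ge0}4^{-j}\vartheta(2^{-j}s).
\]
Therefore
$A_{k',\tau'}[g]\le C\sum_j2^{-j}X^\vartheta_{2^j\tau'}\tilde g$, where $\tilde g$
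is an average of translates of $|g|$, so that $\|\tilde g\|_2\le\|g\|_2$. Since
$\tau'\ge\tau$, Lemma~\ref{L:bilinear} gives
\[
   \|\one_DX^\omega_\tau(b*\eta_k)\|
   \le \frac{C|\cI|M'}{M}(k\tau)^{-1/2}\log N\,\|g\|_2
   \le C(k\tau)^{-1/2}\log N\,\|g\|_2 .
\]
Recall that $N^2/(k\tau)=M/\delta$ and $M\ge\delta N$. Altogether,
\[
   N^2\|\one_DX^\omega_\tau F_k\|^2\le C(\log N)^C\delta^{-1}M^{3-q}
   \le C(\log N)^C\delta^{2-q}N^{3-q}. \qedhere
\]
\end{proof}

\begin{Lem}\label{L:grad}
Let $N$ be large. If $\phi$ and $g=(N^2-L_0-B\cdot\n_v)\phi$ belong to
$C_b^\infty$, then $\|\n_v\phi\|_\infty\le CN^{-1}\|g\|_\infty$.
\end{Lem}

\begin{proof}
In the variables $N^3x$ and $Nv$, the operator $N^{-2}(L_0+B\cdot\n_v)$ becomes
$L_0+N^{-1}B\cdot\n_v$. We check the hypotheses of Proposition~\ref{P:gradient},
with $C\delta$ in place of $\delta$ and with $m\le C\log^2N$.

Number the terms of \eqref{E:B} in the order of increasing $\tau$, putting those of
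the second sum, for which $\tau=N^{-2}$, at the end. If the $n$-th term has index
$(k,\tau)$, let $b_n$ be $N^{-1}$ times this term, and put
\[
   \kappa_n=k/N^3,\qquad \tau_n=N^2\tau,\qquad w_n=N/(k\tau)\ge1 .
\]
Let $\psi_n=N\chi_{k,\tau}\Psi_{k,\tau}$ for the first sum and $\psi_n=0$ for the
second. Then (i) holds, $S_n\subset Z_{k,\tau}$, and
\[
   \delta/\kappa_n=N\tau M_{k,\tau},\qquad \delta w_n=N^{-1}M_{k,\tau}.
\]
Since $A_{k,\tau}\le M_{k,\tau}$ on $Z_{k,\tau}$, condition (ii) follows from
\eqref{E:type}.

To check (iii), let the $l$-th term have index $(k',\tau')$. By \eqref{E:type},
\[
   h_l\le CN\tau'A_{k',\tau'}\one_{Z_{k',\tau'}},\qquad
   |b_l|\le CN^{-1}A_{k',\tau'}\one_{Z_{k',\tau'}} .
\]
Suppose that $l\le n$, so $\tau'\le\tau$. If $k'\ge k$, then
$h_l\le C\delta/\kappa_l\le C\delta/\kappa_n$. If $k'<k$, we use the fact that
\[
   \tau A_{k',\tau}=\iint\cK(t/\tau,y)\,|F''(x+tv+y/k')|\,dt\,dy
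\]
increases with $\tau$. The function $A_{k',\tau}$ is one of the terms of
$\cA_{k,\tau}$. So on $Z_{k,\tau}$ we have
$\tau'A_{k',\tau'}\le\tau M_{k,\tau}$, and again $h_l\le C\delta/\kappa_n$.

Suppose that $l\ge n$, so $\tau'\ge\tau$. If $k'\tau'\ge k\tau$, then
$|b_l|\le C\delta w_l\le C\delta w_n$. Otherwise $A_{k',\tau'}$ is one of the terms
of $\cA_{k,\tau}$, and $|b_l|\le C\delta w_n$ on $Z_{k,\tau}$.

Finally $m\delta\to0$, so Proposition~\ref{P:gradient} applies. Undoing the change
of scale, we obtain the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{P:periodic}}
Put $B'=F'-\vartheta(|v|/\delta N)\,v$, so that $|B'|\le2\delta N$. Let $P_t$ be the
transition semigroup of the diffusion with generator $L_0+(B+B')\cdot\n_v$. Its
drift has bounded derivatives of all orders, so $P_tf\in C_b^\infty$ uniformly on
bounded time intervals (see \cite{Ku}). Define
\[
   \phi=\int_0^Ne^{-t}P_tf\,dt,\qquad f_N=f-e^{-N}P_Nf .
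\]
Then $\phi\in C_b^\infty(\TT\times\RR^d)$, $\|\phi\|_\infty\le\|f\|_\infty$, and
\begin{equation}\label{E:phi}
   (1-L_0)\phi=f_N+(B+B')\cdot\n_v\phi .
\end{equation}
Lemma~\ref{L:grad} gives
$\|\n_v\phi\|_\infty\le CN+C\delta\|\n_v\phi\|_\infty$. Hence
$\|\n_v\phi\|_\infty\le CN$ for large $N$. By \eqref{E:split},
Lemma~\ref{L:cost} and the decay of the Gaussian,
\[
   N\|F-v-B-B'-H\|\to0 .
\]
It follows that
\begin{equation}\label{E:almost}
   \|(1-L_F)\phi-f+H\cdot\n_v\phi\|\to0 .
\end{equation}

It remains to cancel the term $H\cdot\n_v\phi$. Its frequency is so high that crude
estimates suffice. Let $P^0_t$ be the semigroup of $L_0$. Its Gaussian kernel gives
\begin{equation}\label{E:free}
   \|\n_x^i\n_v^jP^0_tg\|_\infty\le C\,t^{-(3i+j)/2}\|g\|_\infty .
\end{equation}
Put $r=N^{-14}$ and $\lambda=r^{-10}$, so that $K=\lambda^3$. Let
$G=e^{-r}\n_vP_r^0\phi$. The derivatives of $G$ of order at most $2$ are
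$O(r^{-4})$. The right hand side of \eqref{E:phi} is $O(N^4)$, and
\[
   \phi-e^{-r}P^0_r\phi=\int_0^re^{-t}P_t^0(1-L_0)\phi\,dt .
\]
Therefore $\|\n_v\phi-G\|_\infty\le C\sqrt r\,N^4=CN^{-3}$. As $|H|\le2N^2$, we may
replace $\n_v\phi$ by $G$ in \eqref{E:almost}.

Let $\Psi=\int_0^\infty e^{-\lambda t}P^0_tH\,dt$. Then $\Psi\in C_b^\infty$ and
$(\lambda-L_0)\Psi=H$. By \eqref{E:free},
\[
   |\Psi|\le CN^2\lambda^{-1},\qquad |\n_v\Psi|\le CN^2\lambda^{-1/2}.
\]
On functions of $x$, the operator $P_t^0$ is the Fourier multiplier
$\exp(itv\cdot\xi-t^3|\xi|^2/3)$. The integral in $t$ of its modulus is
$C|\xi|^{-2/3}$. Since $|1-\hat\varphi(\xi/K)|\le C(|\xi|/K)^{2/3}$, we get
$\|\Psi\|\le CN^2K^{-2/3}=CN^2\lambda^{-2}$. Now
\begin{align*}
   (1-L_F)(\Psi\cdot G)-H\cdot G
   \ = \ &(1-\lambda)\Psi\cdot G-\big((F-v)\cdot\n_v\Psi\big)\cdot G\\
   &-\Psi\cdot L_FG-2\,\n_v\Psi:\n_vG .
\end{align*}
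The norm of the right hand side is at most $CN^2r^{-4}\lambda^{-1/2}=CN^2r\to0$.
Also $\|\Psi\cdot G\|_\infty\to0$. So $\phi_N=\phi+\Psi\cdot G$ has the required
properties. \hfill$\square$

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Let $u\in L^2(\mu)$ be orthogonal to the range of $1-L$. We have to show that
$u=0$. Note that a Lipschitz function of $V$ which is constant near $\pm\infty$ is
a Lipschitz function of $\sigma$. So it belongs to $W^{1,2}_{\loc}$, and its
gradient is given by the chain rule.

\begin{Lem}\label{L:friedrichs}
Let $\zeta\in C_c^\infty(\RR^d)$, $\theta\in C_c^\infty(\RR)$ and
$\chi=\zeta\,\theta(V)$. Then for every $\phi\in C_b^\infty(\RR^{2d})$,
\begin{equation}\label{E:test}
   \big(u,\chi(1-L)\phi\big) \ = \ (u,\phi\,v\cdot\n\chi).
\end{equation}
\end{Lem}

\begin{proof}
Put $\chi_j=\chi*\varphi_j$. Test $u$ against
$(1-L)\big(\chi_j\phi\,\vartheta(|v|/n)\big)$ and let $n\to\infty$. By dominated
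convergence, \eqref{E:test} holds with $\chi_j$ in place of $\chi$. The functions
$\chi_j$ converge to $\chi$ boundedly and almost everywhere, so the left hand sides
converge.

For the right hand sides it is enough to show that
$\sigma\n\chi_j\to\sigma\n\chi$ weakly in $L^2(\RR^d)$. Convergence in $L^1$ is
clear, so we only need a bound in $L^2$. We have $\sigma\chi\in W^{1,2}$ and
\[
   \sigma\n\chi_j(x)=\big(\n(\sigma\chi)*\varphi_j\big)(x)
     +\int\big(\sigma(x)-\sigma(x-y)\big)\chi(x-y)\,\n\varphi_j(y)\,dy .
\]
On compact sets, $\|\sigma-\sigma(\cdot-y)\|_2\le C|y|$ for small $y$. Since
$\int|y||\n\varphi_j(y)|\,dy$ does not depend on $j$, both terms are bounded in
$L^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Fix $f\in C_c^\infty(\RR^{2d})$, and let $R$ be so large that $f=0$ for $|x|\ge R$.
Let $\zeta_R(x)=\vartheta(|x|/2R)$. This function equals $1$ for $|x|\le R$,
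vanishes for $|x|\ge2R$, and has gradient $O(1/R)$. For $k\ge1$ choose
$\theta_k\in C_c^\infty(-k-1,k+1)$ with $0\le\theta_k\le1$, $|\theta_k'|\le2$ and
$\theta_k=1$ on $[-k,k]$. Put
\[
   \chi=\zeta_R\,\theta_k(V),\qquad
   W=\zeta_{2R}\,\max\big(-k-1,\min(V,k+1)\big).
\]
Then $W$ is bounded, $e^{-W}\le1+\sigma^2$, and $\n W\in L^q$ by Assumption~B. On
the set $\{|x|\le2R,\ |V|<k+1\}$ we have $W=V$ and $\n W=\n V$ almost everywhere.

Regard $W$ and $f$ as functions on the torus with period $10R$. Let $\phi_N$ be
given by Proposition~\ref{P:periodic} for $F=-\n W$, and let $\|\cdot\|_W$ be the
norm of $L^2(\TT\times\RR^d,e^{-W}dx\,d\gamma)$. Integrating by parts as in
\eqref{E:diss}, we see that $\|\phi_N\|_W$ and $\|\n_v\phi_N\|_W$ do not exceed
$\|(1-L_F)\phi_N\|_W$. The Gaussian measure satisfies
\[
   \int|v|^2\phi^2d\gamma\le\int(2d\,\phi^2+4|\n_v\phi|^2)\,d\gamma .
\]
Hence
\begin{equation}\label{E:energy}
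   \limsup_N\big\||v|\phi_N\big\|_W^2\ \le\ C\int f^2(1+\sigma^2)\,dx\,d\gamma
   \ =:\ C_f^2,
\end{equation}
where $C_f$ depends neither on $k$ nor on $R$.

Apply \eqref{E:test} to $\phi_N$. Since $\chi L\phi_N=\chi L_F\phi_N$, the left
hand side tends to $(u,\theta_k(V)f)$. On the right hand side
$\n\chi=\theta_k(V)\n\zeta_R+\zeta_R\theta_k'(V)\n V$. We use \eqref{E:energy} for
the first term and the uniform bound on $\phi_N$ for the second. This gives
\[
   |(u,\theta_k(V)f)|\le C\|u\|_{L^2(\mu)}\bigg(\frac{C_f}R+\|f\|_\infty
   \Big(\int_{\{|x|\le2R,\ k\le|V|\le k+1\}}|\n\sigma|^2dx\Big)^{1/2}\bigg).
\]
By Assumption~A, the last integral tends to $0$ as $k\to\infty$. Letting
$k\to\infty$ and then $R\to\infty$, we obtain $(u,f)=0$. Since $f$ was arbitrary,
$u=0$. \hfill$\square$

\subsection{Proof of Corollary~\ref{C:singular}}
The functions $(\sigma-1/j)_+$ are bounded in $W^{1,2}_{\loc}(\RR^d)$, so
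Assumption~A holds. The sets $\{|x|\le R,\ |V|\le R\}$ are compact subsets of
$\Omega$, so Assumption~B holds. In the proof above, $\chi$ has compact support in
$\Omega$, and so do its mollifications $\chi_j$ for large $j$. Thus the
orthogonality of $u$ was used only for test functions in
$C_c^\infty(\Omega\times\RR^d)$. \hfill$\square$

\appendix

\section{Proof of Lemma~\ref{L:bernstein}}\label{S:bernstein}

Let $P_t$ be the transition semigroup of the diffusion generated by $\cL$, let
$g\in C_b^\infty$, and put $u=P_tg$. Then $u\in C_b^\infty$ uniformly for $t\le1$,
and $\mathcal Du=0$, where $\mathcal D=\p_t-\cL$. Put $p=\n_vu$ and $r=\n_xu$.
Differentiating the equation, we get
\[
   |\mathcal Dp-r|+|\mathcal Dr|\le C\theta_*\big(|p|+|r|+|\n_vp|\big).
\]
For $0\le t\le1$ consider
\[
   \Phi=200u^2+Q(p,r),\qquad
   Q(p,r)=16t|p|^2-4t^2p\cdot r+t^3|r|^2\ \ge\ 8t|p|^2+\tfrac12t^3|r|^2 .
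\]
We use the rule
$\mathcal D(u_1u_2)=u_1\mathcal Du_2+u_2\mathcal Du_1-2a\n_vu_1\cdot\n_vu_2$. It gives
\[
   \mathcal D\Phi=-384|p|^2+24t\,p\cdot r-t^2|r|^2
      -2\sum_jQ(\p_{v_j}p,\p_{v_j}r)+\mathcal R,
\]
where
\[
   |\mathcal R|\le C\theta_*\mathcal E,\qquad
   \mathcal E=|p|^2+t^2|r|^2+t|\n_vp|^2+t^3|\n_vr|^2 .
\]
Since $24t|p||r|\le288|p|^2+\frac12t^2|r|^2$, we have
$\mathcal D\Phi\le(C\theta_*-\frac12)\mathcal E\le0$ if $\theta_*$ is small. By
It\^o's formula, $\Phi\le200\|g\|_\infty^2$. Hence
$|\n_vP_tg|\le5t^{-1/2}\|g\|_\infty$ for $t\le1$. By the semigroup property,
$|\n_vP_tg|\le5\|g\|_\infty$ for $t\ge1$. It remains to take $g=(1-\cL)\phi$ and to
differentiate the formula $\phi=\int_0^\infty e^{-t}P_tg\,dt$. \hfill$\square$

\section{More history}\label{S:history}

We list here the earlier ideas on which the proofs rely.

Lemma~\ref{L:linear} is the $L^2$ smoothing property of the X-ray transform, and it
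is dual to the velocity averaging lemma of F.~Golse, P.-L.~Lions, B.~Perthame and
R.~Sentis \cite{GLPS}. N.~Champagnat and P.-E.~Jabin \cite{CJ} used averaging of a
rough force along trajectories to prove uniqueness for Newton's equations. Each
change of variables in Proposition~\ref{P:gradient} is a transformation of the kind
introduced by A.~K.~Zvonkin \cite{Zv}. The quadratic form of
Appendix~\ref{S:bernstein} comes from F.~H\'erau \cite{He} and C.~Villani
\cite{Vi}; for its pointwise use see F.~Baudoin \cite{Ba}.

The passage from the torus to $\RR^d$ follows a scheme which is familiar for
Schr\"odinger operators. A compactly supported piece of the potential is moved to a
model space, and infinity is handled by cut-off functions whose gradients tend to
zero; see M.~Gaffney \cite{Ga} and M.~Braverman, O.~Milatovic and M.~Shubin
\cite[Sects.~6 and 9]{BMS}. Lemma~\ref{L:friedrichs} is a form of the commutator
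lemma of K.~Friedrichs \cite{Fr}. Cutting off along the levels of the density is
standard in the study of Markov uniqueness, see M.~R\"ockner and T.-S.~Zhang
\cite{RZ}.

The mechanism behind Theorem~\ref{T:counter} is a Peano phenomenon which is too
fast for the noise. P.-E.~Chaudru de Raynal \cite{CdR} used such a phenomenon to
disprove uniqueness in law, from a single starting point, for a hypoelliptic
equation with a H\"older drift in the noiseless component. In our example the
singularity is in the force, and the additional point is that the resulting
densities are square integrable.

\end{document}
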